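\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Main}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}

\title[Non-real zeros of $h^*$-polynomials of matroid polytopes]{Complementary rook configurations and non-real zeros of $h^*$-polynomials of matroid polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferroni conjectured that the $h^*$-polynomial of the base polytope of every matroid has only real zeros. We disprove this conjecture with lattice path matroids of rank two, and we show that the number of non-real zeros is unbounded. The same holds for independence polytopes of matroids and for Minkowski sums of two coordinate simplices. The proof writes the $h^*$-polynomial in terms of switching classes of rooks on rectangles and reads its leading coefficients from the complementary configurations.
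\end{abstract}

\maketitle

\section*{Introduction}

The number of lattice points in the dilates of a lattice polytope is encoded by a polynomial with non-negative integer coefficients, the \emph{$h^*$-polynomial}. De Loera, Haws and K\"oppe \cite{DHK} conjectured that these coefficients are unimodal for the base polytope of a matroid. Ferroni \cite{F} proposed the stronger conjecture that the $h^*$-polynomial of a matroid base polytope has only real zeros. He proved this for minimal matroids, and Ferroni, Jochemko and Schr\"oter \cite{FJS} proved it for sparse paving matroids of rank two. Real-rootedness is also known for two neighbouring families, products of unimodular simplices \cite{Si} and lattice zonotopes \cite{BJM}. Very recently it was conjectured for all integral polymatroids \cite[Conjecture~6.3]{PF}.

We show that both real-rootedness conjectures are false. Let $M(a,m,b)$ be the loopless matroid of rank two that has one parallel class of size $a$, one of size $b$, and $m$ further classes of size one.

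\begin{Main}[Theorem~\ref{thm:main}]
\
\begin{enumerate}
\item For every sufficiently large $b$, the $h^*$-polynomial of the base polytope of $M(b+44,4,b)$ has a non-real zero.
\item For every $N\geq1$ there is a positive integer $\nu$ such that, for every sufficiently large $b$, the $h^*$-polynomial of the base polytope of $M(b+\nu,12N+2,b)$ has at least $2N$ non-real zeros.
\end{enumerate}
\end{Main}

The rank is as small as possible, because the base polytope of a matroid of rank one is a unimodular simplex. The same conclusions hold for independence polytopes, and for the Minkowski sum of two faces of a standard simplex (Corollary~\ref{cor:others}).

One counting step in the proof can be phrased through a construction of Navarra, Qureshi and Rinaldo \cite{NQR}. They compare a rook configuration with a maximum one, decompose it into directed paths and cycles, and obtain a \emph{complementary} configuration by keeping only the ends of the paths. This describes the highest coefficients of a switching rook polynomial, and it shows that the polynomial is palindromic when certain rectangles are squares. We use the construction on rectangles that are not squares. There it amounts to recording the empty rows and columns, whose numbers differ by a fixed \emph{defect}. The $h^*$-polynomial of $M(a,m,b)$ is a sum of contributions from rectangles with different defects. As $b$ grows, the defects disappear from the lowest coefficients, but in the highest coefficients they survive as the orders of Bessel functions. For $M(b+44,4,b)$ the limit is
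\[
J_{42}(x)-J_{44}(x)+J_{46}(x),
\]
and this function has non-real zeros.

The closest earlier argument is Br\"and\'en's counterexample to Stanley's conjecture on labelled posets \cite{B}. He rescales the polynomial $\sum_i\binom pi\binom qi z^i$ so that it converges to $J_0$ and then applies Hurwitz's theorem. We take this method from him. His limit concerns the lowest coefficients, and for our polytopes that limit has only real zeros (Remark~\ref{rem:bottom}). A formula for the $h^*$-polynomial of every matroid of rank two is given in \cite{FJS}; we derive directly the version that we need. The link between skew boards, transversal matroids and real-rootedness is studied by Alexandersson and Jal \cite{AJ}.

Our argument passes through a limit, so it does not give the smallest admissible $b$. It leaves the unimodality conjecture of \cite{DHK} open.

Section~\ref{sec:prelim} collects the background. Section~\ref{sec:boards} expresses the $h^*$-polynomials through rook configurations and their complements. Section~\ref{sec:limit} computes the limit of the leading coefficients. Section~\ref{sec:zeros} finds non-real zeros of the limit and proves the main theorem. Section~\ref{sec:last} contains consequences and an open problem.

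\section{Matroid polytopes, rook configurations and Bessel functions}\label{sec:prelim}

\subsection{Matroid polytopes}
If $P$ is a lattice polytope of dimension $n-1$, then $h^*(P;z)$ is defined by
\[
\sum_{k\geq0}\#\{\text{lattice points of }kP\}\,z^k=\frac{h^*(P;z)}{(1-z)^{n}}.
\]
For $x\in\RR^n$ and $F\subseteq[n]$ we write $x(F)=\sum_{i\in F}x_i$. The \emph{independence polytope} of a loopless matroid on $[n]$ is the convex hull of the indicator vectors of its independent sets. By a theorem of Edmonds \cite{E}, it is defined by $x\geq0$ and $x(F)\leq\operatorname{rk}(F)$ for all flats $F$. It is an integral polymatroid. The \emph{base polytope} is its face $x([n])=\operatorname{rk}([n])$. We write $\Delta_F$ for the convex hull of the unit vectors $e_i$ with $i\in F$.

\subsection{Rook configurations}\label{sub:rooks}
An \emph{$i$-rook configuration} on a rectangle is a set of $i$ cells in distinct rows and distinct columns. A \emph{switch} exchanges the columns of two rooks. Two configurations are related by switches exactly when they occupy the same rows and the same columns. Hence a rectangle with $p$ columns and $q$ rows has $\binom pi\binom qi$ switching classes of $i$-rook configurations, and its \emph{switching rook polynomial} is
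\[
R_{p,q}(z)=\sum_{i\geq0}\binom pi\binom qi z^i .
\]
Euler's transformation ${}_2F_1(p+1,q+1;1;z)=(1-z)^{-p-q-1}\,{}_2F_1(-p,-q;1;z)$ gives the classical identity
\begin{equation}\label{eq:euler}
\sum_{k\geq0}\binom{k+p}{p}\binom{k+q}{q}z^k=\frac{R_{p,q}(z)}{(1-z)^{p+q+1}}.
\end{equation}
Binomial coefficients with a negative lower entry are zero.

\subsection{Bessel functions}
For an integer $\nu\geq0$, the Bessel function
\begin{equation}\label{eq:J}
J_\nu(x)=\sum_{i\geq0}\frac{(-1)^i(x/2)^{\nu+2i}}{i!\,(\nu+i)!}
=\frac1{2\pi}\int_{-\pi}^{\pi}e^{\mathrm i(x\sin\theta-\nu\theta)}\,d\theta
\end{equation}
is a real entire function of order one. It satisfies
\begin{equation}\label{eq:ode}
x^2J_\nu''+xJ_\nu'+(x^2-\nu^2)J_\nu=0.
\end{equation}
We quote two further facts. The first is due to Qu and Wong \cite{QW}. For $\nu>0$, the smallest positive zero $j_\nu$ of $J_\nu$ satisfies
\begin{equation}\label{eq:QW}
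\nu+\alpha\nu^{1/3}<j_\nu<\nu+\alpha\nu^{1/3}+\tfrac3{10}\alpha^2\nu^{-1/3}.
\end{equation}
Here $\alpha=1.8557\ldots$ is $2^{-1/3}$ times the absolute value of the first zero of the Airy function.

The second is Debye's expansion \cite[\S10.19(ii)]{DLMF}. Fix $\beta\in(0,\pi/2)$, and set $\rho=(\frac\pi2\nu\tan\beta)^{1/2}$ and $\xi=\nu(\tan\beta-\beta)-\frac\pi4$. As $\nu\to\infty$,
\begin{equation}\label{eq:debye}
\rho\,J_\nu(\nu\sec\beta)=\cos\xi+O(1/\nu),\qquad
\rho\,J_\nu'(\nu\sec\beta)=-\sin\beta\,\sin\xi+O(1/\nu).
\end{equation}

Non-real zeros will be detected by Laguerre's inequality.

\begin{Lemma}\label{lem:laguerre}
Let $f$ be a real entire function of order at most one. If $f'(x)^2-f(x)f''(x)<0$ for some $x\in\RR$, then $f$ has a non-real zero.
\end{Lemma}

\begin{proof}
The hypothesis forces $f(x)\neq0$. If all the zeros $x_k$ of $f$ were real, Hadamard's factorization would give
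\[
\frac{f'(x)^2-f(x)f''(x)}{f(x)^2}=-\Bigl(\frac{f'}{f}\Bigr)'(x)=\sum_k\frac1{(x-x_k)^2}\geq0. \qedhere
\]
\end{proof}

\section{Two-row boards and complementary configurations}\label{sec:boards}

In this section $a,b\geq1$ and $m\geq2$. Set
\[
n=a+m+b,\qquad d=b+m-1,
\]
and divide $[n]$ into consecutive intervals $A$, $C$, $B$ of sizes $a$, $m$, $b$.

Consider the board with two rows, the first covering the columns $A\cup C$ and the second covering $C\cup B$. The column sets of its $2$-rook configurations are the pairs contained neither in $A$ nor in $B$. These are the bases of $M(a,m,b)$. So this matroid is transversal, with a presentation by two intervals; it is a lattice path matroid.

\begin{Definition}
We attach three polytopes to the triple $(a,m,b)$:
\begin{itemize}
\item $P(a,m,b)$ is the base polytope of $M(a,m,b)$;
\item $I(a,m,b)$ is the independence polytope of $M(a,m-1,b)$;
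\item $S(a,m,b)$ is the Minkowski sum $\Delta_{A\cup C}+\Delta_{C\cup B}$.
\end{itemize}
\end{Definition}

We omit the parameters when they are clear. We have
\[
S=\{x\in\RR^n_{\geq0}:\ x([n])=2,\ x(A)\leq1,\ x(B)\leq1\}.
\]
Indeed, a point of the right-hand side splits into its first unit of mass, which lies on $A\cup C$, and its second unit, which lies on $C\cup B$. The other inclusion is clear.

The polytope $P$ is obtained from $S$ by imposing $x_c\leq1$ for all $c\in C$. The polytope $I$ is obtained by imposing this for all but one $c\in C$ and then forgetting the remaining coordinate of $C$, an operation that identifies the lattices. All three polytopes have dimension $n-1$.

\begin{Proposition}\label{prop:formula}
We have
\begin{equation}\label{eq:formula}
h^*(S;z)=R_{a,d}(z)+\sum_{s=0}^{m-2}\ \sum_{i\geq1}\binom{a+s}{i-1}\binom{d-s}{i}z^i .
\end{equation}
Moreover, $h^*(P;z)=h^*(S;z)-mz$ and $h^*(I;z)=h^*(S;z)-(m-1)z$.
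\end{Proposition}

\begin{proof}
Let $x$ be a lattice point of $kS$. Since $x(A\cup C)\geq k$, there is a smallest $c\in C$ with $x_1+\dots+x_c\geq k$. We count the points with a given $c$. The coordinate $x_c$ is determined by the others.

If $c=a+1$, the conditions are that the $a$ coordinates before $c$ have sum at most $k$, and that the $d$ coordinates after $c$ have sum at most $k$. There are $\binom{k+a}{a}\binom{k+d}{d}$ such points. By \eqref{eq:euler}, they contribute $R_{a,d}(z)$.

Otherwise $c=a+s+2$ with $0\leq s\leq m-2$. Put $p=a+s+1$ and $q=d-s-1$, so that $p+q=n-1$. Now the $p$ coordinates before $c$ have sum at most $k-1$, and the $q$ coordinates after $c$ have sum at most $k$. The number of such points is
\[
\binom{k+p-1}{p}\binom{k+q}{q}
=\left[\binom{k+p}{p}-\binom{k+p-1}{p-1}\right]\binom{k+q}{q}.
\]
By \eqref{eq:euler}, they contribute $R_{p,q}(z)-(1-z)R_{p-1,q}(z)$. The coefficient of $z^i$ in this polynomial is
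\[
\binom{p-1}{i-1}\binom qi+\binom{p-1}{i-1}\binom q{i-1}=\binom{p-1}{i-1}\binom{q+1}{i}.
\]
This proves \eqref{eq:formula}.

Finally, a lattice point of $kS$ has $x_c>k$ for at most one $c\in C$. For a fixed $c$, subtracting $(k+1)e_c$ identifies these points with all the non-negative integer vectors of sum $k-1$. Their generating function is $z/(1-z)^n$. So each inequality $x_c\leq1$ lowers the $h^*$-polynomial by $z$.
\end{proof}

\begin{Example}
For $a=b=1$ and $m=4$, the matroid is $U_{2,6}$. Proposition~\ref{prop:formula} gives
\[
(1+4z)+(4z+6z^2)+(3z+6z^2+z^3)+(2z+3z^2)-4z=1+9z+15z^2+z^3,
\]
which is the $h^*$-polynomial of the second hypersimplex in $\RR^6$.
\end{Example}

The summand of index $s$ in \eqref{eq:formula} counts switching classes on the rectangle with $a+s+1$ columns and $d-s$ rows, subject to the condition that the last column is occupied. We now count these classes from the top, using the construction in the proof of \cite[Proposition~3.3]{NQR}.

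\begin{Lemma}\label{lem:complement}
Consider a rectangle with $p$ columns and $q\leq p$ rows, and call $\delta=p-q$ its \emph{defect}. It has $\binom q\ell\binom p{\ell+\delta}$ switching classes of $(q-\ell)$-rook configurations. The last column is occupied in $\binom q\ell\binom{p-1}{\ell+\delta}$ of them.
\end{Lemma}

\begin{proof}
Regard the rectangle as the first $q$ rows of a $p\times p$ square, and take the diagonal of the square as the reference configuration. Given a configuration $\cR$, draw an arrow $u\to v$ for each rook in row $u$ and column $v$. The arrows divide $[p]$ into cycles and maximal paths, where a path may consist of a single index. Define $\cR^\vee$ by placing one rook for each maximal path, in the row of its first index and the column of its last index.

The first indices are the empty columns of $\cR$, and the last indices are the empty rows of $\cR$ in the square. Hence, by Section~\ref{sub:rooks}, the classes of $\cR$ and $\cR^\vee$ determine each other. As $\cR$ ranges over the $(q-\ell)$-rook configurations of the rectangle, we obtain exactly those classes of $\ell+\delta$ rooks on the square that occupy the columns $q+1,\dots,p$. Such a class is given by $\ell$ further columns and by $\ell+\delta$ rows. Finally, $\cR$ occupies column $p$ exactly when $\cR^\vee$ avoids row $p$.
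\end{proof}

\begin{Proposition}\label{prop:top}
Suppose that $\mu=a-d+1$ is positive. Then $h^*(S;z)$ has degree $d$, and for $0\leq\ell\leq d$ its coefficient of $z^{d-\ell}$ is
\[
\binom d\ell\binom a{\mu-1+\ell}+\sum_{s=0}^{m-2}\binom{d-s}{\ell-s}\binom{a+s}{\mu+s+\ell}.
\]
\end{Proposition}

\begin{proof}
The rectangle in the first term of \eqref{eq:formula} has $d$ rows and defect $\mu-1$. The rectangle of index $s$ has $d-s$ rows and defect $\mu+2s$. Apply Lemma~\ref{lem:complement} to each of them, writing $d-\ell=(d-s)-(\ell-s)$ for the rectangle of index $s$.
\end{proof}

\section{The limit of the leading coefficients}\label{sec:limit}

From now on $m=2t+2$ with $t\geq1$, and $a=b+\nu$ with $\nu>2t$. Thus $\mu=\nu-2t$ does not depend on $b$. The defects of the rectangles of index $s=0,\dots,2t$ are $\nu-2t,\nu-2t+2,\dots,\nu+2t$. Define
\[
\Psi_{t,\nu}(x)=\sum_{s=0}^{2t}(-1)^sJ_{\nu-2t+2s}(x).
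\]

\begin{Proposition}\label{prop:limit}
Fix $t$ and $\nu$, and suppose that $\Psi_{t,\nu}$ has $N$ distinct zeros with positive real part and positive imaginary part. Then, for every sufficiently large $b$, the $h^*$-polynomials of $P$, $I$ and $S$ each have at least $2N$ non-real zeros.
\end{Proposition}

\begin{proof}
Let $h(z)=h^*(S;z)-\varepsilon z$, where $\varepsilon\in\{0,m-1,m\}$. By Proposition~\ref{prop:formula}, this covers the three polytopes. Consider the polynomial
\[
F_d(w)=d^{-\mu}\,(w/d^2)^{d}\;h(d^2/w).
\]
We claim that, as $d\to\infty$, it converges locally uniformly on $\CC$ to
\[
\Phi(w)=\sum_{s=0}^{2t}\ \sum_{\ell\geq s}\frac{w^\ell}{(\ell-s)!\,(\mu+s+\ell)!}.
\]

The term $-\varepsilon z$ contributes $-\varepsilon d^{-\mu}(w/d^2)^{d-1}$, which tends to zero locally uniformly. By Proposition~\ref{prop:top}, the rest of $F_d$ has the following coefficient of $w^\ell$, for every $\ell\geq0$:
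\[
d^{-\mu-2\ell}\binom d\ell\binom a{\mu-1+\ell}
+\sum_{s=0}^{2t}d^{-\mu-2\ell}\binom{d-s}{\ell-s}\binom{a+s}{\mu+s+\ell}.
\]
Recall that $a=d+\mu-1$. For $d\geq\mu+m$ we have $a+s\leq2d$. So the first term is at most $2^{\mu-1+\ell}/(d\cdot\ell!)$. For $\ell\geq s$, the term of index $s$ is at most $2^{\mu+s+\ell}/(\ell-s)!$, and it tends to $1/((\ell-s)!\,(\mu+s+\ell)!)$. For $\ell<s$ it is zero. The claim follows by dominated convergence.

Comparison with the series in \eqref{eq:J} gives
\begin{equation}\label{eq:PhiPsi}
\Phi(-x^2/4)=(x/2)^{-\mu}\,\Psi_{t,\nu}(x).
\end{equation}
The map $x\mapsto-x^2/4$ sends the open first quadrant injectively to the open lower half-plane. So $\Phi$ has $N$ distinct zeros in the lower half-plane. By Hurwitz's theorem, the same is true of $F_d$ for all large $d$. Each such zero $w$ gives a zero $d^2/w$ of $h$ in the upper half-plane, and the complex conjugates give $N$ more.
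\end{proof}

\begin{Remark}\label{rem:quadrant}
The function $\Phi$ has positive coefficients, so by \eqref{eq:PhiPsi} the function $\Psi_{t,\nu}$ has no non-zero purely imaginary zeros. Its set of zeros is invariant under $x\mapsto-x$ and $x\mapsto\overline x$. Hence, if it has any non-real zero, it has one in the open first quadrant.
\end{Remark}

\begin{Remark}\label{rem:bottom}
The same estimates applied to \eqref{eq:formula} show that $h(-x^2/(4d^2))$ tends to $J_0(x)$, whatever $t$ and $\nu$ are. This function has only real zeros. The defects become visible only after passing to complementary configurations.
\end{Remark}

\section{Non-real zeros and the proof of the main theorem}\label{sec:zeros}

We first express $\Psi_{t,\nu}$ through a single Bessel function. The trigonometric polynomial
\[
\sum_{s=0}^{2t}(-1)^se^{\mathrm i(2t-2s)\theta}=\frac{\cos((2t+1)\theta)}{\cos\theta}
\]
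equals $T(-\sin^2\theta)$ for a real polynomial $T$ of degree $t$. Write $\partial$ for differentiation. In the integral in \eqref{eq:J}, the operator $\partial^2$ multiplies the integrand by $-\sin^2\theta$. Therefore
\begin{equation}\label{eq:operator}
\Psi_{t,\nu}=T(\partial^2)\,J_\nu .
\end{equation}

\begin{Proposition}\label{prop:44}
The function $\Psi_{1,44}=J_{42}-J_{44}+J_{46}$ has a non-real zero.
\end{Proposition}

\begin{proof}
Let $\nu=44$ and $J=J_\nu$. For $t=1$ we have $T(\lambda)=4\lambda+1$, so $\Psi_{1,\nu}=4J''+J$. Put $g=x^2\Psi_{1,\nu}$ and $\gamma(x)=4\nu^2-3x^2$. Two applications of \eqref{eq:ode} give
\[
g=\gamma J-4xJ',\qquad g'=\gamma J'-\Bigl(2x+\frac{4\nu^2}{x}\Bigr)J .
\]

Let $j$ be the smallest positive zero of $J$. By \eqref{eq:ode} we have $J'(j)\neq0$ and $J''(j)=-J'(j)/j$. Writing $\gamma$ for $\gamma(j)$, we obtain
\[
g(j)=-4jJ'(j),\qquad g'(j)=\gamma J'(j),\qquad
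g''(j)=-\frac{8j^2+4\nu^2+\gamma}{j}\,J'(j).
\]
Hence
\begin{equation}\label{eq:L}
g'(j)^2-g(j)g''(j)=J'(j)^2\,\bigl(\gamma^2-4\gamma-32j^2-16\nu^2\bigr).
\end{equation}

Since $3.53<44^{1/3}<3.54$ and $1.85<\alpha<1.86$, the bounds \eqref{eq:QW} give $50.5<j<50.9$. Thus $\gamma=7744-3j^2$ satisfies $|\gamma|<100$, and
\[
\gamma^2-4\gamma<10400<30976=16\nu^2 .
\]
So \eqref{eq:L} is negative. By Lemma~\ref{lem:laguerre}, the function $g$ has a non-real zero, and so does $\Psi_{1,44}$.
\end{proof}

The number $44$ was chosen so that $J_\nu$ vanishes near $x=2\nu/\sqrt3$. At that point $J_\nu$ oscillates with frequency $1/2$, and this frequency is annihilated by $4\partial^2+1$. For larger $t$ the operator $T(\partial^2)$ annihilates many frequencies, and we can use several of them at once.

\begin{Proposition}\label{prop:many}
Let $N\geq1$ and $t=6N$. There are arbitrarily large integers $\nu$ for which $\Psi_{t,\nu}$ has at least $N$ distinct zeros with positive real part and positive imaginary part.
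\end{Proposition}

\begin{proof}
Put $\beta_i=(2i-1)\pi/(4t+2)$ for $i\in[t]$. The $t$ distinct numbers $-\sin^2\beta_i$ are zeros of $T$, so they are simple zeros. By Dirichlet's theorem on simultaneous approximation, there is a sequence of integers $\nu\to\infty$ along which
\begin{equation}\label{eq:phase}
\nu(\tan\beta_i-\beta_i)\longrightarrow0\pmod{2\pi}\qquad\text{for all } i\in[N].
\end{equation}
All limits below are taken along this sequence. Fix $i\in[N]$, and write
\[
\beta=\beta_i,\qquad \omega=\sin\beta,\qquad x_\nu=\nu\sec\beta .
\]
Since $\beta<\pi/12$, we have $\omega^2<1/11$.

\medskip
\noindent\emph{Step 1: the limit of $J_\nu$ near $x_\nu$.}
Let $u_\nu(y)=\rho\,J_\nu(x_\nu+y)$, with $\rho$ as in \eqref{eq:debye}. Equation \eqref{eq:ode} becomes
\begin{equation}\label{eq:unu}
u_\nu''+\omega^2u_\nu=-\frac{u_\nu'}{x_\nu+y}+\Bigl(\frac{\nu^2}{(x_\nu+y)^2}-\cos^2\beta\Bigr)u_\nu .
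\end{equation}
The two coefficients on the right tend to zero locally uniformly in $y\in\CC$. By \eqref{eq:debye} and \eqref{eq:phase}, we have $u_\nu(0)\to\cos\frac\pi4$ and $u_\nu'(0)\to\omega\sin\frac\pi4$. Solutions of a linear differential equation depend continuously on its coefficients and on the initial values. So $u_\nu$ converges locally uniformly, with all its derivatives, to
\[
u(y)=\cos\bigl(\omega y-\tfrac\pi4\bigr).
\]
Multiplying \eqref{eq:unu} by $x_\nu$, we obtain, again locally uniformly,
\begin{equation}\label{eq:firstorder}
x_\nu\,(\partial^2+\omega^2)u_\nu\longrightarrow-u'-2(1-\omega^2)\,y\,u .
\end{equation}

\medskip
\noindent\emph{Step 2: the limit of $\Psi_{t,\nu}$ near $x_\nu$.}
Write $T(\lambda)=(\lambda+\omega^2)\,U(\lambda)$, and let $T'$ and $T''$ denote the derivatives of $T$ at $-\omega^2$. Then $U(-\omega^2)=T'\neq0$ and $U'(-\omega^2)=T''/2$. Since $u''=-\omega^2u$, we have
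\[
U(\partial^2)\,u'=T'u',\qquad U(\partial^2)\,(yu)=T'\,yu+T''u' .
\]
The function $\cos\theta\cdot T(-\sin^2\theta)=\cos((2t+1)\theta)$ has vanishing second derivative at $\theta=\beta$. Expanding this derivative gives
\[
4\omega^2(1-\omega^2)\,T''=(2-8\omega^2)\,T' .
\]
Now apply $U(\partial^2)$ to \eqref{eq:firstorder} and use \eqref{eq:operator}. We find that $\rho\,x_\nu\,\Psi_{t,\nu}(x_\nu+y)$ converges locally uniformly to
\[
-T'\Bigl(2(1-\omega^2)\,yu+\frac{1-3\omega^2}{\omega^2}\,u'\Bigr)
=-\frac{2(1-\omega^2)\,T'}{\omega}\;G(\omega y),
\]
where
\[
G(v)=v\cos\bigl(v-\tfrac\pi4\bigr)-\kappa\sin\bigl(v-\tfrac\pi4\bigr),
\qquad \kappa=\frac{1-3\omega^2}{2(1-\omega^2)} .
\]

\medskip
\noindent\emph{Step 3: the zeros.}
From $0<\omega^2<1/11$ we get $2/5<\kappa<1/2$. At $v=-\pi/4$ we have $G=\kappa$, $G'=-\pi/4$ and $G''=2-\kappa$. At this point, therefore,
\[
(G')^2-GG''=\frac{\pi^2}{16}-\kappa(2-\kappa)<\frac{\pi^2}{16}-\frac{16}{25}<0 .
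\]
By Lemma~\ref{lem:laguerre}, the real entire function $G$ has a zero in the upper half-plane. By Hurwitz's theorem, for all large $\nu$ in our sequence, $\Psi_{t,\nu}$ has a zero in the upper half-plane at bounded distance from $\nu\sec\beta_i$.

The numbers $\sec\beta_1,\dots,\sec\beta_N$ are positive and distinct. So for large $\nu$ the $N$ zeros obtained in this way are distinct and have positive real part.
\end{proof}

\begin{Theorem}\label{thm:main}
\
\begin{enumerate}
\item For every sufficiently large $b$, the $h^*$-polynomial of the base polytope of $M(b+44,4,b)$ has a non-real zero.
\item For every $N\geq1$ there is a positive integer $\nu$ such that, for every sufficiently large $b$, the $h^*$-polynomial of the base polytope of $M(b+\nu,12N+2,b)$ has at least $2N$ non-real zeros.
\end{enumerate}
\end{Theorem}

\begin{proof}
For (1), combine Proposition~\ref{prop:44} and Remark~\ref{rem:quadrant} with Proposition~\ref{prop:limit}, taking $t=1$ and $\nu=44$. For (2), take $t=6N$, choose $\nu>2t$ as in Proposition~\ref{prop:many}, and apply Proposition~\ref{prop:limit}.
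\end{proof}

\section{Consequences and an open problem}\label{sec:last}

The examples are not confined to base polytopes of rank two.

\begin{Corollary}\label{cor:others}
In each of the following classes, the number of non-real zeros of the $h^*$-polynomial is unbounded:
\begin{enumerate}
\item base polytopes of lattice path matroids of rank two;
\item base polytopes of matroids of any fixed rank $r\geq2$;
\item base polytopes of simple connected matroids;
\item independence polytopes of matroids of rank two;
\item Minkowski sums $\Delta_F+\Delta_{F'}$ of two coordinate simplices.
\end{enumerate}
In particular, \cite[Conjecture~6.3]{PF} on integral polymatroids is false.
\end{Corollary}

\begin{proof}
Statement (1) is Theorem~\ref{thm:main}(2). Adding coloops does not change the base polytope up to lattice equivalence, which gives (2). Neither does passing to the dual matroid. The matroid $M(a,m,b)$ is connected, and its cocircuits are the complements of its parallel classes, each of which has at least $m+1\geq3$ elements. So its dual is simple and connected, which gives (3). Statements (4) and (5) follow from Propositions~\ref{prop:limit} and~\ref{prop:many}, applied to $I$ and $S$.
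\end{proof}

By Propositions~\ref{prop:limit} and~\ref{prop:44}, real-rootedness in (5) can already fail when the two simplices share four vertices.

Every counterexample above has the uniform matroid $U_{2,6}$ or its dual as a minor, and the proof uses at least four singleton classes to produce three different defects. This suggests asking whether real-rootedness survives when such minors are excluded.

\begin{Question}
Does the base polytope of every binary matroid, or at least of every graphic matroid, have a real-rooted $h^*$-polynomial?
\end{Question}

\begin{thebibliography}{99}

\bibitem{AJ} P.~Alexandersson and A.~Jal, \emph{Rook matroids and log-concavity of $P$-Eulerian polynomials}, preprint, 2024.

\bibitem{BJM} M.~Beck, K.~Jochemko and E.~McCullough, \emph{$h^*$-polynomials of zonotopes}, Trans. Amer. Math. Soc. \textbf{371} (2019), 2021--2042.

\bibitem{B} P.~Br\"and\'en, \emph{Counterexamples to the Neggers--Stanley conjecture}, Electron. Res. Announc. Amer. Math. Soc. \textbf{10} (2004), 155--158.

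\bibitem{DHK} J.~A.~De Loera, D.~C.~Haws and M.~K\"oppe, \emph{Ehrhart polynomials of matroid polytopes and polymatroids}, Discrete Comput. Geom. \textbf{42} (2009), 670--702.

\bibitem{E} J.~Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in: Combinatorial Structures and their Applications, Gordon and Breach, New York, 1970, 69--87.

\bibitem{F} L.~Ferroni, \emph{On the Ehrhart polynomial of minimal matroids}, Discrete Comput. Geom. \textbf{68} (2022), 255--273.

\bibitem{FJS} L.~Ferroni, K.~Jochemko and B.~Schr\"oter, \emph{Ehrhart polynomials of rank two matroids}, Adv. in Appl. Math. \textbf{141} (2022), 102410.

\bibitem{NQR} F.~Navarra, A.~A.~Qureshi and G.~Rinaldo, \emph{Palindromic switching rook polynomials and domino-stable collections of cells}, arXiv:2511.13982.

\bibitem{DLMF} F.~W.~J.~Olver, D.~W.~Lozier, R.~F.~Boisvert and C.~W.~Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

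\bibitem{PF} \emph{Preorder-filter polytopes: lattice-point enumeration, magic positivity, and beyond}, arXiv:2612.13314.

\bibitem{QW} C.~K.~Qu and R.~Wong, \emph{``Best possible'' upper and lower bounds for the zeros of the Bessel function $J_\nu(x)$}, Trans. Amer. Math. Soc. \textbf{351} (1999), 2833--2859.

\bibitem{Si} R.~Simion, \emph{A multiindexed Sturm sequence of polynomials and unimodality of certain combinatorial sequences}, J. Combin. Theory Ser. A \textbf{36} (1984), 15--22.

\end{thebibliography}

\end{document}
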